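# Elongated neighborhoods and the smallest Gaussian basis for the stationary distribution of a noisy chaotic map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak noise of amplitude $\sigma$ turns the fractal natural measure of a chaotic attractor into a smooth density. Heninger, Lippolis and Cvitanović proposed to expand this density in noise-sized Gaussians attached to periodic points, and conjectured that their neighborhoods are optimal. We find the true optimum for smooth hyperbolic attractors in the plane and for Lozi maps. If $D$ is the dimension of the natural measure, a fixed small $L^1$ error requires $\sigma^{-D+o(1)}$ noise-sized Gaussians. Gaussians stretched along the unstable manifolds reduce this number to $\sigma^{-(D-1/2)+o(1)}$ for smooth attractors and to $\sigma^{-(D-1)+o(1)}$ for Lozi maps. No choice of centers, covariances and polynomially bounded real coefficients improves these exponents.

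## I. Introduction

This paper asks how many Gaussians it takes to represent the stationary distribution of a weakly noisy chaotic map. For two classes of planar attractors we show that the answer is set by the dimension of the natural measure and by whether the unstable manifolds are curved.

### A. Width and length of a noisy trajectory

Along a contracting direction, noise and dynamics settle on a Gaussian profile whose variance solves a Lyapunov equation. Lippolis and Cvitanović [1,2] used the adjoint equation to give an expanding direction a width as well. Heninger, Lippolis and Cvitanović [3] combined the two into a covariance $\sigma^2(Q_{cc}+Q_{ee})$ for a hyperbolic periodic point. That neighborhood has size of order $\sigma$ in every direction.

Forward evolution suggests a different shape. Near a saddle, a Gaussian develops into a tube around the unstable manifold [4], and tubes have been pieced together numerically around limit cycles [5]. We shall prove that the stationary distribution fixes only the width of a neighborhood. Its length is free until the unstable manifold bends out of it. This happens at length $\sqrt\sigma$ for curved manifolds and at length of order one for straight ones.

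### B. Counting neighborhoods

In ref. [3] the attractor is covered by neighborhoods of limited overlap, and the coefficients of the corresponding Gaussians are fitted by least squares. The fit is tested numerically on the Lozi map. The basis is argued to have the minimal size that resolves the stationary distribution, but neither an error bound nor a lower bound is proved.

A count of $\sigma^{-D}$ noise-sized cells agrees with the area law $\sigma^{2-D}$ conjectured by Ott, Yorke and Yorke [6]. The rigorous theory of small random perturbations, begun for hyperbolic attractors by Kifer [7] and likewise based on linearization along orbits, gives weak convergence to the natural measure. Weak convergence does not describe the density at scale $\sigma$.

Cells of shape $\sigma\times\sqrt\sigma$ are familiar from curvelets [8], and anisotropic Gaussians are known to match curvelet approximation rates [9]. We borrow this scaling, and curvelet-like test functions, from that literature. We know of no earlier matching bounds for the stationary density of a chaotic map.

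### C. The stationary distribution

Consider the planar Langevin map
$$z_{k+1}=f(z_k)+\sigma\xi_k ,\tag{1}$$
where the $\xi_k$ are independent centered Gaussians with constant covariance $\Delta>0$. Trajectories are absorbed when they leave a compact set $U$. We treat two classes.

* **Class S.** The map $f$ is a $C^2$ diffeomorphism near a mixing, uniformly hyperbolic attractor with one stable and one unstable direction. The set $U$ is a small trapping neighborhood.
* **Class L.** The map is $f(x,y)=(1-a|x|+by,\,x)$ with $0<b<\sqrt2\,a-2$ and $2a+b\le4$. The set $U$ is the triangle of Sec. III E. This class contains the example $a=1.85$, $b=0.3$ of ref. [3].

Let $\mathcal L_0$ be the Fokker-Planck operator of (1), and put $\mathcal L=1_U\mathcal L_01_U$. Its kernel is continuous and positive on $U\times U$, so there is a unique probability density with $\mathcal L\rho_\sigma=e^{-\gamma}\rho_\sigma$. Here $\gamma$ is the escape rate.

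Let $\mu$ be the natural (SRB) measure, with Lyapunov exponents $\lambda_u>0>\lambda_s$. Set
$$d=\lambda_u/|\lambda_s|,\qquad D=1+d,\qquad \kappa=\tfrac12\ \text{(class S)},\quad \kappa=0\ \text{(class L)} .$$
Write $M=Df$, and let $e(z)$ and $n(z)$ be the unit tangent and normal to the unstable manifold. The transverse variance is
$$q(z)=\sum_{k\ge0}n^\top M_k\Delta M_k^\top n,\qquad M_k=Df^k(f^{-k}z).\tag{2}$$

Call a Borel field $Q(z)$ of covariance matrices *compatible* if $n^\top Qn=q$ and its eigenvalues are bounded away from $0$ and $\infty$. With $\mathcal N(z,\Sigma)$ the Gaussian density of mean $z$ and covariance $\Sigma$, define
$$\nu[Q]=\int\mathcal N\big(z,\sigma^2Q(z)\big)\,d\mu(z),\qquad \nu=\nu[qI].$$
Norms without a subscript are $L^1$ norms. They control the error in the average of every bounded observable.

**Theorem 1.** *There is $\theta>0$ such that $\|\rho_\sigma-\nu\|\le C\sigma^\theta$. For every compatible $Q$, $\|\rho_\sigma-\nu[Q]\|\to0$ as $\sigma\to0$.*

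The covariance of ref. [3] is compatible, so its Gaussians do reproduce the stationary distribution, with explicit weights. Our central result is that they are far from the smallest basis.

Fix any $K\ge0$. Let $N_\sigma(\varepsilon)$ be the least $N$ for which some sum $G=\sum_{a=1}^Nh_a\phi_a$ satisfies $\|\rho_\sigma-G\|\le\varepsilon$. The $\phi_a$ are arbitrary Gaussian densities, and the $h_a$ are real with $\sum|h_a|\le\sigma^{-K}$.

**Theorem 2.** *There is $\varepsilon_0>0$ such that the following hold for $0<\varepsilon<\varepsilon_0$.*

*(i) The optimal exponent is*
$$\lim_{\sigma\to0}\frac{\ln N_\sigma(\varepsilon)}{\ln(1/\sigma)}=d+\kappa=\begin{cases}D-\frac12&\text{in class S,}\\ D-1&\text{in class L.}\end{cases}$$
*It is attained with positive coefficients.*

*(ii) If all covariances must be at most $C_0\sigma^2I$, for a fixed $C_0\ge\sup q$, the limit is $D$.*

*(iii) If the bound on the coefficients is dropped, the lower limit is still at least $D-1$. In class L the exponent is therefore unchanged.*

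Throughout, $c$ and $C$ are positive constants independent of $\sigma$, and $O(\sigma^\infty)$ means smaller than every power of $\sigma$.

## II. The neighborhood of a hyperbolic point

### A. Properties of the dynamics

A *standard arc* is a curve tangent to the unstable cone field, of bounded length and curvature, carrying a density $\varrho$ with $|\varrho'|\le C\varrho$. A noise sequence is *admissible* if all $|\xi_k|\le\ln(1/\sigma)$. We use four properties.

**(H1)** The measure $\mu=\int\mu_W\,dP(W)$ is a mixture of probability measures on standard arcs $W$, with $\int|W|^{-1}dP<\infty$. The arcs lie on unstable manifolds and do not cross. In class L they are straight. Along them $e$, $q$, $q\circ f^{-1}$ and $M\circ f^{-1}$ are uniformly Lipschitz. The $r$-neighborhood of $\partial U$, and in class L that of the line $S=\{x=0\}$, has measure at most $Cr$.

**(H2)** We have $1<D<2$, and $\ln\mu(B(z,t))/\ln t\to D$ as $t\to0$ for $\mu$-almost every $z$.

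**(H3)** There is a periodic point $X$ whose multipliers satisfy $\alpha_0=\ln|\Lambda_u|/\ln|1/\Lambda_s|<1$. For every admissible noise sequence, with mass that leaves $U$ deleted, two statements hold.

* (a) Start from the uniform probability on a cone segment of length $\sigma$. After $m_1=O(\ln(1/\sigma))$ steps it is a mixture of standard arcs. Those shorter than a constant $\ell_0$ carry mass at most $1/4$.
* (b) Given a small box around $X$, there is a fixed $m_2$ with the following property for small $\sigma$. Each of the longer arcs has a subarc, carrying a fraction $c$ of its mass, that $m_2$ further steps map across the box, nearly parallel to the local unstable manifold of $X$.

**(H4)** The escape rate satisfies $\gamma\le C\sigma\ln(1/\sigma)$.

In class S these are consequences of standard results [10,11].

* (H1) is the usual description of the SRB measure. The Lipschitz bound for $q$ follows from (2) and backward contraction along unstable manifolds.
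* The limit in (H2) is Young's formula $D=h_\mu(1/\lambda_u+1/|\lambda_s|)$ [12], with entropy $h_\mu=\lambda_u$. A planar attractor is not also a repeller. Bowen's pressure criterion [10, Ch. 4], applied to $f^{-1}$, thus gives $h_\mu+\lambda_s<0$, so $D<2$.
* Periodic orbit measures approximate $\mu$, so $X$ can be chosen with $\alpha_0$ arbitrarily close to $d$.
* (H3a) follows from expansion and bounded distortion, which survive the addition of small constants to $f$.
* Every standard arc crosses the dense stable manifold of $X$ transversally. The inclination lemma, and compactness of the family of arcs of length at least $\ell_0$, give (H3b).
* (H4) holds because escape requires $|\xi_k|\ge c/\sigma$.

Class L is verified in Sec. III E.

### B. Only the width matters

The vector $M^\top n(fz)$ is parallel to $n(z)$, and its length is the transverse contraction factor. Hence (2) converges geometrically, $q$ is bounded above and below, and
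$$n(fz)^\top\big[q(z)MM^\top+\Delta\big]n(fz)=q(fz).\tag{3}$$

Let $\Pi_s,\Pi_u$ be the projections of the hyperbolic splitting. The two blocks of ref. [3], extended from periodic points to all orbits, are
$$Q_{cc}=\sum_{k\ge0}M_k\Pi_s\Delta\Pi_s^\top M_k^\top,\qquad Q_{ee}=\sum_{k\ge1}M_{-k}\Pi_u\Delta\Pi_u^\top M_{-k}^\top .$$
Since $n^\top M_k\Pi_u=0$ for every integer $k$, their sum is compatible.

We repeatedly use the standard estimate
$$\|\mathcal N(z,\Sigma)-\mathcal N(z',\Sigma')\|\le C\big|\Sigma^{-1/2}(z-z')\big|+C\big|\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}-I\big|.\tag{4}$$

**Lemma 1.** *If $Q_0,Q_1$ are compatible and uniformly Lipschitz along the arcs, then $\|\nu[Q_0]-\nu[Q_1]\|\le C\sigma$.*

*Proof.* Parametrize an arc by arclength as $z(s)$. Since $n^\top(Q_1-Q_0)n=0$, we can write $Q_1-Q_0=ep^\top+pe^\top$ with $p(s)$ Lipschitz. Put $Q_\tau=(1-\tau)Q_0+\tau Q_1$ and $g=\mathcal N(z(s),\sigma^2Q_\tau(s))$. Differentiating the Gaussian gives
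$$\partial_\tau g=\sigma^2(p\cdot\nabla)(e\cdot\nabla)g,\qquad \partial_sg=-e\cdot\nabla g+\tfrac12\sigma^2\,\partial_sQ_\tau:\nabla^2g .$$
Use the second identity to eliminate $e\cdot\nabla g$ from the first, and integrate by parts in $s$. Because $\|\nabla^jg\|\le C\sigma^{-j}$ and $\varrho\le C/|W|$, we get
$$\Big\|\int\partial_\tau g\,\varrho\,ds\Big\|\le C\sigma\big(1+|W|^{-1}\big).$$
Integrate over $\tau$ and $P$. ∎

The *elongated neighborhood* of length $\ell$ is the Gaussian
$$\phi_z=\mathcal N\big(z,\ \sigma^2q\,nn^\top+\ell^2ee^\top\big).\tag{5}$$

**Lemma 2.** *If $Q$ is compatible and $\sigma\ll\ell\ll\sigma^\kappa$, then $\|\nu[Q]-\int\phi_z\,d\mu\|\to0$.*

*Proof.* By (4), $\phi_z$ is within $C\sigma/\ell$ of
$$\mathcal N(z,\sigma^2Q+\ell^2ee^\top)=\mathbb E\,\mathcal N(z+\ell Ze,\sigma^2Q),$$
where $Z$ is a standard normal variable.

Fix $Z$ and an arc. Except within $\ell|Z|$ of its ends, $z(s)+\ell Ze(s)$ differs from $z(s+\ell Z)$ by $O(\ell^2)=o(\sigma)$ in class S, and by zero in class L. After a shift in $s$, the contribution of the arc is therefore
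$$\int\mathcal N\big(z(s),\sigma^2Q(s-\ell Z)\big)\,\varrho(s-\ell Z)\,ds+o(1).$$
By (4) and continuity of translation in $L^1$, removing the shifts in $Q$ and $\varrho$ costs $o(1)$. Dominated convergence in $Z$ and $W$ completes the proof. ∎

### C. From local to global stationarity

First we show that $\nu$ is nearly stationary. Let $z'$ have density $\mathcal N(z,\sigma^2qI)$, and replace $f(z')$ by its linearization at $z$. If $R$ is the remainder, the law of the next point changes by at most $C\,\mathbb E\min(1,|R|/\sigma)$.

In class S this is $O(\sigma)$. In class L, $R=0$ unless $S$ separates $z$ from $z'$. That event has probability at most $C\exp(-c\operatorname{dist}(z,S)^2/\sigma^2)$, whose $\mu$-average is $O(\sigma)$ by (H1).

The linearized step produces $\mathcal N(fz,\sigma^2(qMM^\top+\Delta))$, and this covariance is compatible by (3). Invariance of $\mu$ and Lemma 1 give $\|\mathcal L_0\nu-\nu\|\le C\sigma$. Also $\nu(U^c)\le C\sigma$ by (H1). Thus
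$$\|\mathcal L\nu-\nu\|\le C\sigma.\tag{6}$$

To convert this residual into an error bound we use a Doeblin argument. Trajectories that linger near $X$ lose the memory of their origin.

**Lemma 3.** *Let $\alpha>\alpha_0$. There are $m=O(\ln(1/\sigma))$ and a probability density $\pi$ such that, for each $z$, either $\|\mathcal L^m\delta_z\|\le1-c$ or $\mathcal L^m\delta_z\ge c\sigma^\alpha\pi$.*

*Proof.* We may assume $z\in U$. The density $\mathcal L_0\delta_z$ dominates a constant times the uniform distribution on a square of side $\sigma$, which is a mixture of cone segments. Follow this part for $m_1$ steps. The noise is admissible for all the steps considered here with probability $1-o(1)$.

If on average at most half of this part survives, the first alternative holds. Otherwise (H3) brings a mass $c$ onto standard arcs that cross a small box around $X$.

Straighten the local invariant manifolds of $X$. Given $\eta>0$, take the box small enough that the return map expands these arcs by at most $|\Lambda_u|+\eta$, and contracts the distance to the unstable axis by the factor $|\Lambda_s|+\eta$. Apply the noisy return map $j$ times, each time keeping the part inside the box. Choose the least $j$ with $(|\Lambda_s|+\eta)^j\le\sigma$.

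The resulting arc still crosses the box. It carries mass at least $c(|\Lambda_u|+\eta)^{-j}\ge c\sigma^\alpha$ when $\eta$ is small. Its distance from the unstable axis is at most $C\sigma$ times one plus a geometrically weighted sum of the recent $|\xi_k|$. By Markov's inequality this is at most $C\sigma$ with probability at least $1/2$.

One further noisy step gives a density at least $c\sigma^{\alpha-1}$ on the $\sigma$-neighborhood of a fixed arc of the unstable manifold of $X$. Take $\pi$ uniform on that neighborhood. ∎

*Proof of Theorem 1.* Let $F=\rho_\sigma-\nu$. Its positive and negative parts $F^\pm$ have equal mass. If either part puts half its mass on points satisfying the first alternative of Lemma 3, then $\mathcal L^m$ absorbs a mass $c\|F\|$. Otherwise both $\mathcal L^mF^\pm$ dominate $c\sigma^\alpha\|F\|\pi$, and this common part cancels. In both cases
$$\|\mathcal L^mF\|\le(1-c\sigma^\alpha)\|F\| .$$
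On the other hand, (6) and (H4) give $\|F-\mathcal L^mF\|\le Cm\,\sigma\ln(1/\sigma)$. Hence
$$\|F\|\le C\sigma^{1-\alpha}\ln^2(1/\sigma),$$
and any $\theta<1-\alpha_0$ is allowed. Applying Lemma 2 to $qI$ and to $Q$ gives the second statement. ∎

In class S the field $Q=Q_{cc}+Q_{ee}$ is continuous. Moreover $\mu$ is the weak limit of the points of period $m$, weighted in proportion to their inverse expanding multipliers [10,11]. Thus $\nu[Q]$ is an $L^1$ limit of cycle sums of exactly the Gaussians of ref. [3], with no fitted coefficients.

## III. Optimal basis and stationary distribution

### A. Blocks and columns

A *block* consists of orthonormal coordinates $(x,y)$, an interval $J$, and a finite measure $P'$ on unstable graphs $y=W(x)$ over the tripled interval $3J$. The graphs satisfy $|W'|\le1$ and $|W''|\le C$, and any two are disjoint or equal. Each carries a density between $c$ and $C$ over $J$. Together they form a measure $\mu'\le\mu$.

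Up to arbitrarily small mass, $\mu$ is a finite sum of blocks. To see this, cut the arcs into boundedly many pieces of small turning, assign each piece to one of finitely many frames, and use a grid of intervals of length $r$. By (H1), the mass lost near the ends of the pieces is $O(r)$.

Let $g\ge0$ be the difference of two graphs of a block. Taylor's formula gives $|g'(x)|\le g(x)/s+Cs$ for $x\in J$ and $0<s\le|J|$. Optimizing in $s$, and noting that $g$ is affine in class L, we obtain on $J$
$$|g'|\le C\sqrt g\quad\text{(both classes)},\qquad |g'|\le Cg\quad\text{(class L)}.\tag{7}$$
In particular, $\sqrt g$ is uniformly Lipschitz.

Let $\tau_x$ be the distribution of the heights $W(x)$ under $P'$. By differentiation of measures, $\mu'$ has pointwise dimension $D$ almost everywhere. For $x$ interior to $J$ and small $t$, the $\mu'$-mass of the disc of radius $t$ about $(x,y)$ lies between $ct\,\tau_x([y-ct,y+ct])$ and $Ct\,\tau_x([y-2t,y+2t])$. So $\tau_x$ has pointwise dimension $d$ almost everywhere, for almost every $x$.

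Fix $\delta>0$. Call the height $y$ *regular* at $x$ if
$$t^{d+\delta}\le\tau_x([y-t,y+t])\le t^{d-\delta}\qquad\text{for all }t<t_0.\tag{8}$$
For small $t_0$, the irregular heights have arbitrarily small mass on average over $x$.

Divide $J$ into equal *columns* $J_i$ of width $w$. In each, choose $x_i$ at which the irregular mass does not exceed its average over the column, and write $\tau_i=\tau_{x_i}$. By (8), at most $Ct^{-d-\delta}$ intervals of a grid of spacing $t$ contain a height regular at $x_i$.

### B. Construction of the basis

Fix $\eta>0$, and choose blocks and $t_0$ so that the omitted and irregular mass totals at most $\eta$. Take
$$\ell=\sigma^{\kappa+\delta},\qquad w\asymp\sigma^{\kappa+2\delta},\qquad t=\sigma^{1+\delta}.$$
Sort the remaining points by four labels: their block, their column, the grid interval of length $t$ containing $W(x_i)$, and the value of $q$ to precision $\eta$. The number of groups is at most
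$$Cw^{-1}t^{-d-\delta}=\sigma^{-d-\kappa-O(\delta)} .$$

Consider two points of one group. By (7), their tangential separation is $O(w)=o(\ell)$ and their normal separation is $O(t)=o(\sigma)$. Their unstable directions differ by $O(\sqrt t)$ in class S and by $O(t)$ in class L. In both classes this angle is $o(\sigma/\ell)$. By (4), their Gaussians (5) differ by at most $C\eta+o(1)$, with $C$ independent of the blocks.

Choose one point $z_a$ in each group, and let $h_a$ be the mass of the group. Lemma 2 and Theorem 1 give
$$\Big\|\rho_\sigma-\sum_ah_a\phi_{z_a}\Big\|\le C\eta+o(1).$$
Since $\eta$ and $\delta$ are arbitrary, this proves the upper bound in Theorem 2(i). In class S each center can be moved to a periodic point, because these are dense and $e$, $q$ are continuous.

### C. No smaller basis exists

We build a bounded test function that detects $\rho_\sigma$ but nearly annihilates every short sum of Gaussians.

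Fix one block of positive mass. In class S we choose it with $W''\ge c>0$. This is possible because a complete unstable manifold in a bounded planar set cannot be straight, curvature is continuous on the attractor, and $\mu$ has full support there.

Fix a small $\omega>0$, take $\delta\ll\omega$, and set
$$w\asymp\sigma^{1/2+\delta},\qquad t=\sigma^{1-\delta},\qquad T=\sigma^{1-\omega},\qquad B=\sigma^{-\delta}.$$
Note that $w^2\ll t\ll T$. Choose $t_0$ so that the regular heights carry at least half the mass on average.

**Cells.** In each column take the grid intervals of length $t$ that contain a regular height. Keep those in one residue class modulo five, chosen to hold at least a fifth of the regular mass. For each retained interval $I_j$, pick a graph $W_j$ with regular height $y_j=W_j(x_i)\in I_j$ and slope $k_j=W_j'(x_i)$.

Let $\chi$ be smooth, with $0\le\chi\le1$, support in $(-\frac12,\frac12)$, and $\chi=1$ on $[-\frac25,\frac25]$. With $c_i$ the center of the column, put
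$$\psi_j(x,y)=\chi\Big(\frac{x-c_i}{w}\Big)\,\chi\Big(\frac{y-y_j-k_j(x-x_i)}{3t}\Big).$$
The supports are disjoint. Indeed, two chosen heights in a column differ by some $H\ge4t$, and by (7) the slopes change this separation by only $O(w\sqrt H)=o(H)$.

Let $p_j$ be $w$ times the $\tau_i$-mass of the regular heights in $I_j$. Let $\nu'\le\nu$ be the part of $\nu$ generated by points of the block whose graphs are regular in their column. A graph with height in $I_j$ stays within $(1+o(1))t$ of the axis of the cell, and $\sigma\ll t$. Therefore
$$\int\psi_j\,\nu'\ge c\,p_j,\qquad \sum_jp_j\ge c.\tag{9}$$
The constants here depend on the block, but not on $\omega$, $\delta$ or $K$.

**Low frequencies.** Suppose several cells meet a vertical segment of length $T$. By (7), their heights $y_j$ lie within $CT$ of one another. The two sides of (8) then bound their number by $CT^{d-\delta}t^{-d-\delta}$. The cells thus occupy a fraction of the segment at most
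$$\Theta=C(t/T)^{1-d}(tT)^{-\delta}\le C\sigma^{(\omega-\delta)(1-d)-2\delta}.\tag{10}$$
This tends to zero because $d<1$.

Let $\varphi$ be a Schwartz function with $\hat\varphi=1$ on $[-1,1]$. Define $\psi_j^{\rm lo}$ by convolving $\psi_j$ in $y$ with $T^{-1}\varphi(\cdot/T)$, and put $\psi_j^{\rm hi}=\psi_j-\psi_j^{\rm lo}$. By (10), the sum of the $\psi_j^{\rm lo}$ over any family of cells is bounded by $C\Theta$.

**High frequencies.** The function $\psi_j^{\rm hi}$ is bounded, and it is $O(\sigma^\infty)$ outside
$$R_j=\{x\in J_i,\ |y-y_j-k_j(x-x_i)|\le BT\}.$$
Its Fourier transform has bounded $L^1$ norm, all but $O(\sigma^\infty)$ of which lies in
$$\Omega_j=\{|\zeta_2|\ge1/T,\ |\zeta_1+k_j\zeta_2|\le B/w\}.$$

To an arbitrary Gaussian $\phi=\mathcal N(z_0,\Sigma)$ attach the ellipses
$$\mathcal E=\{z:|\Sigma^{-1/2}(z-z_0)|\le B\},\qquad \mathcal E^*=\{\zeta:|\Sigma^{1/2}\zeta|\le B\}.$$
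The mass of $\phi$ outside $\mathcal E$ is $e^{-B^2/2}$, and $|\hat\phi|\le e^{-B^2/2}$ outside $\mathcal E^*$. Say that $\phi$ *touches* cell $j$ if $\mathcal E$ meets $R_j$ and $\mathcal E^*$ meets $\Omega_j$. If it does not, then uniformly in $\phi$
$$\int\psi_j^{\rm hi}\phi=O(\sigma^\infty).\tag{11}$$

**Lemma 4.** *The cells touched by any one Gaussian have total weight $\sum p_j\le\sigma^{d+\kappa-3\omega}$.*

*Proof.* For each touched cell choose $z_j=(X_j,Y_j)\in\mathcal E\cap R_j$. Then $|Y_j-W_j(X_j)|\le2BT$.

Let $j,j'$ be touched, and take $\zeta\in\mathcal E^*\cap\Omega_j$. By Cauchy–Schwarz, $|\zeta\cdot(z_{j'}-z_j)|\le2B^2$. Divide by $|\zeta_2|\ge1/T$. The slope $-\zeta_1/\zeta_2$ is within $\vartheta=BT/w$ of $k_j$, hence within $2\vartheta$ of $W_j'(X_j)$. With $s=X_{j'}-X_j$ we obtain
$$\big|W_{j'}(X_{j'})-W_j(X_j)-W_j'(X_j)\,s\big|\le6B^2T+2\vartheta|s|.\tag{12}$$

If the two cells share a column, then $|s|\le w$. By (12), their graphs are within $CB^2T$ of each other at $X_{j'}$, and by (7) also at $x_i$. So (8) bounds the touched weight in any one column by $Cw(B^2T)^{d-\delta}$. Summing over all columns proves the lemma in class L.

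In class S, the bound $W_j''\ge c$ and (12) give
$$W_j(X_{j'})-W_{j'}(X_{j'})\ge\tfrac12cs^2-2\vartheta|s|-6B^2T .$$
The same inequality holds with $j$ and $j'$ exchanged. If the right side were positive, each graph would lie above the other somewhere, and they would cross. Hence
$$|s|\le C(\vartheta+B\sqrt T)\le C\sigma^{1/2-\omega-2\delta}.$$
This also bounds the total width of the touched columns. Multiplying by $C(B^2T)^{d-\delta}$ proves the lemma, since $\delta\ll\omega$. ∎

Now suppose $\|\rho_\sigma-G\|\le1$ and $N\le\sigma^{-d-\kappa+4\omega}$. By Lemma 4, the cells touched by at least one $\phi_a$ have total weight $o(1)$. Let $\psi$ be the sum of the $\psi_j$ over all other cells, so that $0\le\psi\le1$. By (9) and Theorem 1,
$$\int\psi\rho_\sigma\ge c-o(1).$$
There are only polynomially many cells, and $\|G\|\le2$. So (10) and (11) give
$$\Big|\int\psi G\Big|\le C\Theta\|G\|+\sigma^{-K}O(\sigma^\infty)\to0 .$$
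Hence $\|\rho_\sigma-G\|\ge c-o(1)$, with $c$ independent of $\omega$. This completes the proof of Theorem 2(i).

### D. Noise-sized Gaussians and unrestricted coefficients

*Proof of Theorem 2(ii).* By (H2), all but $\eta$ of the mass of $\mu$ lies in a set $F$ on which $r^{D+\delta}\le\mu(B(z,r))\le r^{D-\delta}$ for all small $r$.

The set $F$ meets at most $\sigma^{-D-O(\delta)}$ grid squares of side $\sigma^{1+\delta}$. Group its points by square and by the value of $q$ to precision $\eta$. Estimate (4), applied to $\nu$, gives the upper bound.

Conversely, a Gaussian of covariance at most $C_0\sigma^2I$ has all but $O(\sigma^\infty)$ of its mass in a disc of radius $\sigma^{1-\delta}$. The part of $\nu$ generated by $F$ gives such a disc mass at most $C\sigma^{D-3\delta}$. If $N\le\sigma^{-D+4\delta}$, then $\rho_\sigma$ has mass at least $1-\eta-o(1)$ outside the $N$ discs, where $G$ is negligible. ∎

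*Proof of Theorem 2(iii).* We use a result of Kalai, Moitra and Valiant [13]: a nontrivial linear combination of $m$ one-dimensional Gaussians with distinct variances has at most $2(m-1)$ zeros. Sign changes persist under small perturbations, and a constant is a locally uniform limit of multiples of Gaussians. Hence, on any vertical line, $G$ minus a constant changes sign at most $2N$ times.

Keep the cells of Sec. III C, and let $Y$ be the union of their supports. Then $\nu'(Y)\ge c$, and $Y$ has area $|Y|\le Ct^{1-d-\delta}$.

The density $\nu'$ is at most $Ct^{d-\delta}/\sigma\le C\sigma^{d-1-2\delta}$. Indeed, up to $O(\sigma^\infty)$, only graphs passing within $t$ of a given point contribute there. Their mass is at most $Ct^{d-\delta}$ by (7) and (8), and the density per unit mass is at most $C/\sigma$.

Put $H=t^{d-1+2\delta}$ and $A=\{G>H\}$. If $\|G\|\le2$, then $|A|\le2\sigma^{1-d-3\delta}$. Up to finitely many points, $A$ meets each vertical line in at most $N+1$ intervals. Separate the intervals shorter than $T$ from the rest, and apply (10) to the latter. This gives
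$$|Y\cap A|\le C(N+1)T+C\Theta|A| .$$
For $N\le\sigma^{-d+2\omega}$ it follows that
$$\nu'(Y\cap A)\le C\big(\sigma^{\omega-2\delta}+\Theta\sigma^{-5\delta}\big)\to0 .$$
Since $H|Y|\le Ct^\delta\to0$, we conclude that $\int_{Y\setminus A}(\rho_\sigma-G)\ge c-o(1)$. ∎

### E. The Lozi map

It remains to verify (H1)–(H4) in class L. The geometry follows Misiurewicz [14], the natural measure goes back to refs. [15,16], and the growth estimate is of the type used for billiards [17]. We give the arguments because we need them with noise and on the crisis line $2a+b=4$.

**The triangle.** Put
$$\Lambda=\tfrac12\big(a+\sqrt{a^2+4b}\big),\qquad \beta=b/\Lambda=\Lambda-a,\qquad \lambda=\tfrac12\big(a+\sqrt{a^2-4b}\big).$$
The parameter conditions give $\Lambda\le2$, $\lambda>\sqrt2$, $a>\sqrt2$, $b<1/2$ and $\beta<b/a<0.28$. In particular, $(a-\beta)^2>b$ and $2\beta(1+a)<a$. Define
$$u=x+\beta y,\qquad v=x-\beta y,\qquad E=x+a|y|+\beta y-\frac1{1-\beta},$$
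and the triangles $U_s=\{u\ge-1/(\Lambda-1),\ E\le s\}$. We take $U=U_{s_0}$ with $s_0>0$ small. Its left side lies on the stable line of the left fixed point, which bounds the basin of attraction.

Direct substitution gives $E\circ f\le\beta E$, and
$$u\circ f=1+\Lambda u\quad(x\le0),\qquad u\circ f\ge-\frac{a-1}{1-\beta}-(a-\beta)E\quad(x\ge0).$$
The condition $\Lambda\le2$ is equivalent to $(a-1)/(1-\beta)\le1/(\Lambda-1)$. Hence $f(U_0)\subset U_0$.

Let $r=\sigma\ln(1/\sigma)$. Under admissible noise, a surviving orbit has $E\le\beta^ks_0+Cr$ at time $k$. An orbit starting in $U_0$ can leave $U$ only by landing within $Cr$ of the line containing the left side.

The right fixed point $X$ lies in the interior of $U$. Its multipliers are $-\Lambda$ and $\beta$, and $\Lambda\beta=b<1$, so $\alpha_0<1$. For $x\ge0$ we have $v\circ f=1-\Lambda v$, and $v(X)=v_*=1/(1+\Lambda)$. For small $s_0$, the inequality $2\beta(1+a)<a$ gives
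$$v<v_*<v\circ f\qquad\text{on }S\cap U.\tag{13}$$
Thus the segment $\Gamma=U\cap\{v=v_*\}$ lies in $x>0$ and contracts to $X$.

**Growth and escape.** The cone $|dy|\le|dx|/\lambda$ is invariant, and horizontal lengths in it grow by at least $\lambda$ per step. Consider a mixture of uniform measures on cone segments. Let $\mathsf m$ be its total mass, and let $\mathsf Z$ be the sum, or integral, of mass divided by horizontal length.

By (13), $f(S\cap U)$ stays a fixed distance from $S$. A short segment is therefore cut at most once in two steps, also under admissible noise. Clipping by the convex set $U$ does not increase $\mathsf Z$. It follows that
$$\mathsf Z_{k+1}\le2\mathsf Z_k,\qquad \mathsf Z_{k+2}\le(2/\lambda^2)\mathsf Z_k+C\mathsf m_k.\tag{14}$$
Since $2/\lambda^2<1$, an initial value $\mathsf Z_0\le C/\sigma$ becomes bounded in $O(\ln(1/\sigma))$ steps. Segments shorter than $\ell_0$ carry mass at most $\ell_0\mathsf Z$. This proves (H3a).

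Start next from a fixed cone segment in $U_0$. The left side is transverse to the cone, so step $k+1$ loses mass at most $Cr\mathsf Z_k$. Induction with (14) gives $\mathsf Z_k\le C\mathsf m_k$ and $\mathsf m_k\ge(1-Cr)^k$. Each noise value is admissible with probability at least $1-\sigma$. Hence $e^{-\gamma}\ge1-Cr$, which is (H4).

**Crossing.** Take a cone segment in $U_0$, and suppose that no straight piece of any noiseless image crosses $\Gamma$. When a piece is cut by $S$, both of its images have an endpoint with $v>v_*$. By (13), neither can then meet $S$. So the longest piece grows by $\lambda^2/2>1$ every two steps, which is impossible in $U_0$.

Some piece therefore crosses $\Gamma$ at an interior point. At earlier times this point is interior to cone segments that lie in $U_0$ and on one side of $S$. Its orbit thus avoids $S$ and $\partial U$, and the crossing persists under small perturbations. Later images cross any small box around $X$. The long segments in (H3a) lie within $o(1)$ of $U_0$, so compactness gives (H3b).

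**The natural measure.** Iterate a cone segment in $U_0$ without noise. Let $P$ be a limit of the time averages of the mass distribution of its pieces, in the compact space of closed segments. By (14) and lower semicontinuity, $\int|W|^{-1}dP<\infty$. The measure $\mu=\int\mu_W\,dP$, with $\mu_W$ uniform, is invariant.

For $P$-almost every $W$, each $f^{-k}W$ with $k\ge1$ is a cone segment in $U_0$ on one side of $S$, because this is a closed condition. The interior points of $W$ thus share a backward itinerary. Slopes contract by $b/\lambda^2$ per step, so the itinerary determines $e$ and $q$, and the segments cannot cross. Transversality to $S$ and to the left side gives the remaining part of (H1).

Backward time averages of continuous functions are constant on each $W$, so invariant sets are unions of segments up to measure zero. The normalized restriction of $\mu$ to such a set again satisfies (H1). The proof of Theorem 1 did not use (H2), and it shows that $\rho_\sigma$ converges weakly both to $\mu$ and to this restriction. Hence $\mu$ is ergodic.

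**Dimension.** We have $\lambda_s=\ln b-\lambda_u$, so $1<D<2$. Let $A_m=e^{m(\lambda_u+o(1))}$ be the stretching of $e$ from $f^{-m}z$ to a typical point $z$. Because slopes contract geometrically, all cone vectors are stretched comparably. The singular values of $M_m$ are therefore comparable to $A_m$ and $b^m/A_m$.

By (H1) and Borel–Cantelli, $\operatorname{dist}(f^{-k}z,S)\ge c(z)e^{-\delta k}$. Put $t_m=e^{m(\lambda_s-3\delta)}$ and
$$V_m=z+\{se:|s|\le e^{-3\delta m}\}+B(0,t_m).$$
By induction on $k\le m$, the set $f^{-k}V_m$ has diameter at most $C(z)e^{-2\delta m}$. For large $m$, all of $V_m$ thus shares the backward $m$-itinerary of $z$.

In particular, $f^{-m}B(z,t_m)$ is convex and meets each cone segment in length at most $Ct_m/A_m$. Invariance and (H1) give $\mu(B(z,t_m))\le t_m^{D-O(\delta)}$.

For the reverse bound, consider the points for which these statements hold at time $m$, with $|\ln A_m-m\lambda_u|\le\delta m$. Their sets $f^{-m}V_m$ have area at least $e^{-m(\lambda_u+6\delta)}$, lie in a bounded region, and are disjoint for different itineraries. So at most $Ce^{m(\lambda_u+6\delta)}$ itineraries occur. Each confines its points to a strip of width $Cb^m/A_m$.

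These points are therefore covered by $t_m^{-D-O(\delta)}$ squares of side $t_m/2$. Squares with mass below $t_m^\delta$ divided by their number carry total mass at most $t_m^\delta$. Borel–Cantelli gives $\mu(B(z,t_m))\ge t_m^{D+O(\delta)}$ for almost every $z$ and all large $m$. This proves (H2).

**The example of ref. [3].** For $a=1.85$ and $b=0.3$ we have $\Lambda=2$ and $\beta=0.15$, so Theorem 1 holds with $\theta=0.63$. The bounds $\ln\lambda\le\lambda_u\le\ln(a+b/\lambda)$ give $0.29<d<0.38$. As $\sigma\to0$, noise-sized Gaussians must number more than $\sigma^{-1.29}$, whereas fewer than $\sigma^{-0.38}$ elongated ones suffice.

## IV. Discussion

For the attractors considered here, the Gaussians of ref. [3] do reproduce the stationary distribution, but they are not a minimal basis for it. Only the variance normal to the unstable manifold enters the weak-noise limit, and the block $Q_{ee}$ drops out. Using this freedom reduces the number of Gaussians by a factor $\sigma^{-1/2+o(1)}$ for smooth attractors and $\sigma^{-1+o(1)}$ for Lozi maps. The lower bounds show that no further power of $\sigma$ can be gained. In the smooth case the obstruction is geometric: a straight Gaussian can be nearly tangent to a family of convex, non-crossing curves only over a length of about $\sqrt\sigma$.

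These results concern the representation of the stationary density in $L^1$. They do not address the $L^2$ fit used in ref. [3], the number of states needed to model the noisy dynamics, or the cost of computing the weights. The rate $\theta$ is not claimed to be sharp. For smooth attractors with coefficients of unrestricted size, we have only placed the exponent between $D-1$ and $D-\frac12$. Higher dimensions and non-uniformly hyperbolic attractors, such as those of the Hénon family, are not treated here.

## References

1. D. Lippolis and P. Cvitanović, Phys. Rev. Lett. **104**, 014101 (2010).
2. P. Cvitanović and D. Lippolis, *Knowing when to stop: how noise frees us from determinism*, arXiv:1206.5506.
3. J. M. Heninger, D. Lippolis and P. Cvitanović, *Neighborhoods of periodic orbits and the stationary distribution of a noisy chaotic system*, arXiv:1507.00462.
4. D. Lippolis, *Mapping densities in a noisy state space*, arXiv:1303.0951.
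5. D. Lippolis and A. Shudo, *Towards the resolution of a quantized chaotic phase space*, arXiv:2301.02165.
6. E. Ott, E. D. Yorke and J. A. Yorke, Physica D **16**, 62 (1985).
7. Yu. I. Kifer, Math. USSR Izv. **8**, 1083 (1974).
8. E. J. Candès and D. L. Donoho, Commun. Pure Appl. Math. **57**, 219 (2004).
9. W. Erb, T. Hangelbroek and A. Ron, *Anisotropic Gaussian approximation in $L_2(\mathbb R^2)$*, arXiv:1910.10319.
10. R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms* (Springer, 1975).
11. A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).
12. L.-S. Young, Ergodic Theory Dynam. Systems **2**, 109 (1982).
13. A. T. Kalai, A. Moitra and G. Valiant, *Efficiently learning mixtures of two Gaussians*, Proc. 42nd ACM STOC, 553 (2010).
14. M. Misiurewicz, Ann. N.Y. Acad. Sci. **357**, 348 (1980).
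15. P. Collet and Y. Levy, Commun. Math. Phys. **93**, 461 (1984).
16. L.-S. Young, Trans. Amer. Math. Soc. **287**, 41 (1985).
17. N. Chernov and R. Markarian, *Chaotic Billiards* (American Mathematical Society, 2006).
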